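# Frequency Moments of Set Streams: Sampling Is Enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a stream of $m$ subsets of a universe of size $n$, the frequency $f_x$ of an element is the number of sets that contain it, and the $p$-th moment is $F_p=\sum_x f_x^p$. The sets are *Delphic*: we can ask for the size of the current set, sample from it, and test membership in it. Meel, Vinodchandran and Chakraborty estimated $F_0$ in this model with polylogarithmic space and update time, and asked about higher moments. For $p\notin\{0,1\}$, such bounds have been known only when all frequencies are polylogarithmic. We show that one sample, maintained in $\tilde O(\varepsilon^{-2})$ space and update time, gives a $(1\pm\varepsilon)$-approximation of $F_p$ for any $0\le p\le2$ on any stream. For $p>2$ the same algorithm costs $\tilde O(\varepsilon^{-2}\min\{n^{1-2/p},m^{p-2}\})$. For constant $\varepsilon$, this space is optimal in the oracle model up to logarithmic factors. The algorithm uses no hash functions, and its analysis is elementary.

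## 1 Introduction

We study the estimation of frequency moments when each item of a stream is a set. Let $\Omega$ be a universe of size $n$, and let $\mathcal S=\langle S_1,\dots,S_m\rangle$ be a stream of nonempty subsets of $\Omega$, with $n,m\ge2$. Write
$$f_x=|\{t: x\in S_t\}|,\qquad F_p=\sum_{x:\,f_x>0}f_x^{\,p}.$$
While $S_t$ is the current set, an algorithm may make three kinds of *oracle calls*: obtain $|S_t|$, draw a uniform element of $S_t$, and test whether a given element is in $S_t$. This is the Delphic model of [15]. It covers boxes in $[D]^d$, solution sets of DNF terms, and ordinary streams, in which each set is a singleton.

**Problem 1.** Given $p\ge0$ and $0<\varepsilon,\delta<1$, make one pass over $\mathcal S$ and return an $(\varepsilon,\delta)$-approximation of $F_p$, meaning a number $Z$ with
$$\Pr\big[|Z-F_p|\le\varepsilon F_p\big]\ge1-\delta .$$

A set can be exponentially larger than its description. We therefore want both the space and the time per set to be polynomial in $\log n$, $\log m$, $1/\varepsilon$ and $\log(1/\delta)$. Logarithms are in base 2, and $\tilde O$ hides polylogarithmic factors.

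This goal was reached for $p=0$ in [15], where higher moments were posed as an open problem. The case $p=1$ is trivial. For other $p$, the classical sketches would have to sum a hash function over $S_t$, and the oracles provide no efficient way to do so. The best results, due to Bal, Chakraborty, Ghosh and Kundu [2], are polynomial in a given upper bound $\tau\le m$ on the frequencies. On an unrestricted stream, $\tau=m$. Section 3 discusses earlier work in more detail.

We solve Problem 1 for every $p$. The table gives space and update time up to polylogarithmic factors.

| Moment | Previous bound [2] | This paper |
|---|---|---|
| $0<p<1$ | $\tau^{(5+p)/2}\,\varepsilon^{-4-\frac{3(p+1)}{2p(1-p)}}$ | $\varepsilon^{-2}$ |
| $1<p\le2$ | $\tau^{p-1}\varepsilon^{-2}$ | $\varepsilon^{-2}$ |
| $p>2$ | $\tau^{p-1}\varepsilon^{-2}$ | $\min\{n^{1-2/p},\tau^{p-2}\}\,\varepsilon^{-2}$ |

In particular, for any stream of boxes in $[D]^d$, each moment with $p\le2$ can be estimated in space and update time polynomial in $d$, $\log D$, $\log m$ and $1/\varepsilon$. The same sample also handles sliding windows, $\ell_2$ heavy hitters and all nondecreasing concave statistics.

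Our starting point is the distinct elements algorithm of Chakraborty, Vinodchandran and Meel [7]. It samples each occurrence with fresh coins, discards a sample when its element appears again, and thins the samples by fair coin tosses when there are too many. We instead *count* the later appearances of a sampled element, and let a sample be thinned only under pressure from *newer samples with a similar count*.

## 2 One Algorithm for All Moments

The algorithm keeps a list of *records* $(x,t,c,w)$, newest first. Here $x$ was drawn from $S_t$, the counter $c$ is the number of sets from $S_t$ onward that contain $x$, and $w$ is a weight. The *class* of a record is $\lfloor\log c\rfloor$, its *level* is $\lfloor\log w\rfloor$, and its *bucket* is the pair (class, level).

Put $g(0)=0$ and $g(c)=c^p$ for $c\ge1$, and let $\Delta(c)=g(c)-g(c-1)$.

**Algorithm 1: Moment-Estimator**

```
Input: stream S_1, ..., S_m; integer capacity s ≥ 6 + log m
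1  L ← empty list
2  for i = 1 to m:
3      for each (x,t,c,w) in L: if x ∈ S_i then c ← c + 1
4      repeat s times: draw x from S_i and put (x,i,1,|S_i|) at the front of L
5      for each record of L, from front to back:
6          while it is in L and s records in front of it are in its bucket:
7              toss a fair coin: on tails delete it, on heads double its weight
8              if it survives with weight ≥ 24nm: output ⊥ and stop
9  output Z = (1/s) · Σ w·Δ(c), summed over all (x,t,c,w) in L
```

The draws in line 4 are independent and may repeat. An upper bound on the stream length can be used in place of $m$.

For $p=0$ only records with $c=1$ contribute to the output, so line 3 acts as the deletion step of [7]. To see why classes help for $p=2$, imagine $n$ distinct singletons with $\sqrt n$ evenly spaced copies of one further element. A record of that element is unlikely to last until the next copy, but on the order of $s$ of its $s\sqrt n$ records do. These move to class 1, where the singletons can no longer displace them.

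### 2.1 Theoretical Analysis

Apart from Chebyshev's inequality and amplification by medians, we need one tail bound. It follows from a union bound over all choices of $s$ events.

**Fact 2.** If independent events have probabilities summing to at most $\mu$, then at least $s$ of them occur with probability at most $\mu^s/s!\le(e\mu/s)^s$.

Let $\tau\le m$ be a known upper bound on the frequencies; $\tau=m$ is always valid. Define
$$\rho_p=\begin{cases}1,&0\le p\le2,\\ \min\{n^{1-2/p},\tau^{p-2}\},&p>2,\end{cases}
\qquad C_p=\max\{900,\,100p^2\}.$$

**Theorem 3.** *Fix $p\ge0$ and let $s=\lceil 8C_p\rho_p\varepsilon^{-2}+\log m\rceil$. On every stream, the median of $O(\log(2/\delta))$ independent runs of Algorithm 1, with $\bot$ read as $0$, is an $(\varepsilon,\delta)$-approximation of $F_p$. In the worst case the runs together store*
$$B=O\big((\rho_p\varepsilon^{-2}+\log m)\cdot\log m\cdot\log(nm)\cdot\log(2/\delta)\big)$$
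*records of $O(\log(nm))$ bits each. For each set they make $O(B)$ oracle calls and $O(B\log(nm))$ other operations. For $p\le2$ the constants are absolute, and $p$ may be chosen after the stream ends.*

*Proof.* There are $O(\log m)$ classes and, because of line 8, $O(\log(nm))$ levels. After each scan every bucket holds at most $s$ records, and line 4 adds $s$ more records in total. This bounds the space and the oracle calls. During a scan we keep, for each bucket, the number of records already placed in it. Each test in line 6 is then a lookup, and a record is doubled $O(\log(nm))$ times.

For correctness, consider one run and two events.

- $\mathsf{Fail}$: the run outputs $\bot$.
- $\mathsf{Error}$: the run does not output a number within $\varepsilon F_p$ of $F_p$.

Let the *ideal run* be the same run with line 8 removed, and from now on let $Z$ denote its output. The two runs agree unless $\mathsf{Fail}$ occurs. By Claims 4 and 5 below and Chebyshev's inequality,
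$$\Pr[\mathsf{Error}]\le\Pr[\mathsf{Fail}]+\Pr\big[|Z-F_p|>\varepsilon F_p\big]\le\tfrac1{64}+\tfrac18<\tfrac16 .$$
Taking the median reduces the error probability to $\delta$. ∎

**Claim 4.** $\Pr[\mathsf{Fail}]\le2^{-s}$.

**Claim 5.** $\mathbb E[Z]=F_p$ and $\operatorname{Var}[Z]\le C_p\rho_pF_p^2/s$.

To prove these claims, we draw all the randomness in advance. Label the $j$-th record created for $S_t$ by $o=(t,j)$, so that newer records have lexicographically larger labels. Give $o$ a uniform element $x_o\in S_t$ and an integer $h_o\ge0$ with $\Pr[h_o\ge q]=2^{-q}$ for all integers $q\ge0$. All these variables are independent. Record $o$ wins its first $h_o$ tosses and loses the next, so its weight never exceeds $|S_t|2^{h_o}$.

An *occurrence* is a pair $(t,x)$ with $x\in S_t$. For a fixed set $R$ of occurrences and an integer $k\ge0$, call $o=(t,j)$ *$(R,k)$-eligible* if $(t,x_o)\in R$ and $|S_t|2^{h_o}\ge2^k$.

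We have $\Pr[2^{h_o}\ge z]\le1/z$ for every $z>0$. Hence $o$ is eligible with probability at most
$$\frac{|\{x:(t,x)\in R\}|}{|S_t|}\cdot\frac{|S_t|}{2^k}.$$
These events are independent, and their probabilities sum to at most $s|R|/2^k$. Fact 2 gives
$$\Pr[\text{at least $s$ records are $(R,k)$-eligible}]\le\big(e|R|/2^k\big)^s. \tag{1}$$

#### Proof of Claim 4

Choose $k$ with $6nm\le2^k<12nm$, and let $R$ be the set of all occurrences, so $|R|\le nm$. Weights start at no more than $n$, and each doubling raises the level by exactly one. A record that reaches weight $24nm>2^{k+1}$ must therefore have been doubled at level $k$. At that moment $s$ other records had level $k$, and all of them are $(R,k)$-eligible. By (1), this has probability at most $(e/6)^s\le2^{-s}$. ∎

#### Proof of Claim 5

We first bound the variance in terms of the competition that each occurrence faces (Claim 6). We then show that this competition is small on average, whatever the order of the stream (Claim 7).

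For an occurrence $(t,x)$ and a time $i\ge t$, let
$$c_i(t,x)=|\{u: t\le u\le i,\ x\in S_u\}|.$$
This is the counter of a record of $(t,x)$ during the scan at time $i$. The *rivals* of $(t,x)$ at time $i$ are
$$R_i(t,x)=\big\{(u,y):\ t\le u\le i,\ y\in S_u,\ \lfloor\log c_i(u,y)\rfloor=\lfloor\log c_i(t,x)\rfloor\big\}.$$
Put $N(t,x)=\max_{t\le i\le m}|R_i(t,x)|$. These quantities depend only on the stream. Taking $i=t$ shows that $N(t,x)\ge|S_t|$.

Let $W_o$ be the final weight of $o$ in the ideal run, with $W_o=0$ if $o$ is deleted. For a real function $\varphi$ on occurrences, define
$$Z_\varphi=\frac1s\sum_{o=(t,j)}W_o\,\varphi(t,x_o).$$

**Claim 6.** For every fixed $\varphi$,
$$\mathbb E[Z_\varphi]=\sum_{(t,x)}\varphi(t,x),\qquad
\operatorname{Var}[Z_\varphi]\le\frac{25}{s}\sum_{(t,x)}\varphi(t,x)^2N(t,x).$$

*Proof.* Fix $o=(t,j)$, and let $\mathcal H_o$ consist of the variables $(x_{o'},h_{o'})$ of all newer records $o'$. Line 6 looks only toward the front of the list. So $\mathcal H_o$ determines the entire history of every record newer than $o$.

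Let $V_o=|S_t|2^{d_o}$ be the final weight that $o$ would have if it won all its tosses. At most $m$ buckets are full in any scan, so $d_o$ is bounded. It is a function of $x_o$ and $\mathcal H_o$ alone, and $W_o=V_o\cdot\mathbf 1[h_o\ge d_o]$. Therefore
$$\mathbb E[W_o\mid x_o,\mathcal H_o]=|S_t|,\qquad
\mathbb E[W_o^2\mid x_o,\mathcal H_o]=|S_t|\,V_o. \tag{2}$$

Write $Y_o=W_o\varphi(t,x_o)$. By (2), $\mathbb E[Y_o\mid\mathcal H_o]=\sum_{x\in S_t}\varphi(t,x)$, which is a constant. This gives the stated mean. Since $Y_{o'}$ is a function of $\mathcal H_o$ whenever $o'$ is newer than $o$, it also shows that the $Y_o$ are pairwise uncorrelated.

Next we bound $V_o$. Condition on $x_o=x$, which does not affect the distribution of $\mathcal H_o$. Let $N=N(t,x)$, and choose $k_0$ with $6N\le2^{k_0}<12N$.

Suppose that $V_o\ge2^{k+1}$ for some $k\ge k_0$. The initial weight is at most $N$, so in the history that defines $V_o$, record $o$ is doubled at level $k$ at some time $i$. At that time $s$ newer records share its bucket. Each of them is $(R_i(t,x),k)$-eligible. Applying (1) to the newer records and taking a union bound over $i$, we get
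$$\Pr\big[V_o\ge2^{k_0+q+1}\mid x_o=x\big]\le m\,2^{-(q+1)s}\qquad(q=0,1,2,\dots).$$
Since $m2^{-s}\le1/64$, it follows that
$$\mathbb E[V_o\mid x_o=x]\le2^{k_0+1}+\sum_{q\ge0}2^{k_0+q+1}\,m\,2^{-(q+1)s}
\le24N\,(1+2m2^{-s})\le25N .$$
Together with (2), this gives
$$\mathbb E[Y_o^2]=\sum_{x\in S_t}\varphi(t,x)^2\,\mathbb E[V_o\mid x_o=x]
\le25\sum_{x\in S_t}\varphi(t,x)^2N(t,x).$$
Sum over the $s$ records of every set and divide by $s^2$. ∎

The final counters $c_m(t,x)$ of the occurrences of $x$ are exactly $1,\dots,f_x$. Let $N_{x,c}$ be the value of $N(t,x)$ at the occurrence whose final counter is $c$. Define
$$Q(r)=\sum_{y\in\Omega}\min\{r,f_y\}^2 .$$

**Claim 7.** For every element $x$ and every integer $r\ge1$,
$$\sum_{c=1}^{\min\{r,f_x\}}N_{x,c}\le4Q(r).$$

*Proof.* Let $P$ be the set of times of the last $\min\{r,f_x\}$ occurrences of $x$. For $t\in P$ and an integer $\ell\ge0$ with $2^\ell\le r$, let
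$$I_{t,\ell}=\{i: t\le i\le m,\ c_i(t,x)<2^{\ell+1}\}.$$
This is an interval that starts at $t$. Call $y$ *$(t,\ell)$-frequent* if $y\in S_u$ for at least $2^\ell$ times $u\in I_{t,\ell}$.

Fix $t\in P$. Take a time $i$ that attains $N(t,x)$, and let $\ell=\lfloor\log c_i(t,x)\rfloor$. Then $2^\ell\le r$ and $[t,i]\subseteq I_{t,\ell}$. A rival $(u,y)$ has $c_i(u,y)\ge2^\ell$, so $y$ is $(t,\ell)$-frequent. Different occurrences of $y$ have different counters at time $i$, so at most $2^\ell$ of them are in class $\ell$. Thus
$$N(t,x)\le\sum_{\ell:\,2^\ell\le r}2^\ell\cdot\big|\{y: y\text{ is $(t,\ell)$-frequent}\}\big|. \tag{3}$$

Now fix $y$ and $\ell$, and let $a_{y,\ell}$ be the number of $t\in P$ for which $y$ is $(t,\ell)$-frequent. Clearly $a_{y,\ell}\le r$, and $a_{y,\ell}=0$ unless $2^\ell\le f_y$.

A time $u$ lies in fewer than $2^{\ell+1}$ of the intervals $I_{t,\ell}$, because the corresponding values $c_u(t,x)$ are distinct positive integers below $2^{\ell+1}$. Counting the pairs $(t,u)$ with $u\in I_{t,\ell}$ and $y\in S_u$ gives $2^\ell a_{y,\ell}\le2^{\ell+1}f_y$. Hence $a_{y,\ell}\le2\min\{r,f_y\}$. Summing (3) over $P$,
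$$\sum_{t\in P}N(t,x)\le\sum_y\ \sum_{\ell:\,2^\ell\le\min\{r,f_y\}}2^\ell\cdot2\min\{r,f_y\}\le4Q(r).\qquad∎$$

We can now finish the proof of Claim 5. The output $Z$ is $Z_\varphi$ for $\varphi(t,x)=\Delta(c_m(t,x))$. By Claim 6,
$$\mathbb E[Z]=\sum_x\sum_{c=1}^{f_x}\Delta(c)=\sum_xg(f_x),\qquad
\operatorname{Var}[Z]\le\frac{25}s\sum_{x:\,f_x>0}A_x, \tag{4}$$
where $A_x=\sum_{c=1}^{f_x}\Delta(c)^2N_{x,c}$. For $p\le2$ we will use the bound $Q(r)\le r^{2-p}F_p$, which holds term by term.

**Bounding the variance for $p\le1$.** The term $c=1$ of $A_x$ is at most $4Q(1)\le4F_p$. If $p=0$, all other terms vanish. Otherwise, split them into blocks $r<c\le2r$, where $r$ ranges over the powers of two below $f_x$. Within a block, $\Delta(c)\le pr^{p-1}$. By Claim 7 the block contributes at most
$$p^2r^{2p-2}\cdot4Q(2r)\le16p^2r^pF_p .$$
The values $r^p$ sum to at most $f_x^p/(1-2^{-p})\le2f_x^p/p$. So $A_x\le36f_x^pF_p$, and $\operatorname{Var}[Z]\le900F_p^2/s$.

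**Bounding the variance for $p>1$.** Here $\Delta(c)\le pf_x^{p-1}$ for all $c\le f_x$. Claim 7 with $r=f_x$ gives
$$\operatorname{Var}[Z]\le\frac{100p^2}{s}\sum_{x:\,f_x>0}f_x^{2p-2}Q(f_x).$$
If $p\le2$, the sum is at most $\sum_xf_x^pF_p=F_p^2$.

If $p>2$, the sum is at most $F_{2p-2}F_2$, which we bound in two ways. First, $F_{2p-2}\le\tau^{p-2}F_p$ and $F_2\le F_p$. Second, $F_{2p-2}\le F_p^{2-2/p}$ by monotonicity of norms, and $F_2\le n^{1-2/p}F_p^{2/p}$ by Hölder's inequality. Hence $F_{2p-2}F_2\le\rho_pF_p^2$. This proves Claim 5. ∎

### 2.2 Other Uses of the Sample

Only line 9 depends on the statistic, so the same list answers other queries. They may be chosen after the stream, provided they do not depend on the algorithm's coins.

**Corollary 8.** *Each of the following can be computed for a Delphic stream in $\tilde O(\varepsilon^{-2})$ space and update time.*

1. *An $(\varepsilon,\delta)$-approximation of $G=\sum_xg(f_x)$, for any nondecreasing $g$ such that $g(0)=0<g(1)$ and $g(c)/c^2$ is nonincreasing. This includes every nonzero, nondecreasing, concave $g$ with $g(0)=0$.*
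2. *An explicitly listed sparse vector $\hat f$ with $\max_x|\hat f_x-f_x|\le\varepsilon\sqrt{F_2}$, with probability at least $1-\delta$. In particular, this finds the $\ell_2$ heavy hitters.*
3. *For $p\le2$, a random output within total variation distance $\varepsilon$ of the distribution that gives each $x$ with $f_x>0$ probability $f_x^p/F_p$.*

*These guarantees, and that of Theorem 3, also hold for any suffix of the stream named at query time, with errors measured relative to that suffix.*

*Proof.* (1) Equation (4) holds for every $g$. The two assumptions give $\min\{r,f\}^2/r^2\le g(f)/g(r)$, and hence $Q(r)\le r^2G/g(r)$. They also give $\Delta(c)\le2g(c)/c\le4g(r)/r$ for $r<c\le2r$.

Split $A_x$ into blocks as before. The term $c=1$ is at most $4g(1)G$. Since $Q(2r)\le4Q(r)$, the block of $r$ contributes at most $256g(r)G\le256g(f_x)G$. There are at most $\lceil\log m\rceil$ blocks, so $\operatorname{Var}[Z]=O(G^2\log m/s)$. Take $s=\Theta(\varepsilon^{-2}\log m)$ and argue as in Theorem 3.

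(2) Let $\varphi$ be the indicator of the occurrences of $x$. By Claims 6 and 7, $Z_\varphi$ has mean $f_x$ and variance at most $100F_2/s$. Take $s=\lceil800\varepsilon^{-2}+\log m\rceil$, and let $\hat f$ be the coordinatewise median of $O(\log(n/\delta))$ runs. A union bound over $\Omega$ gives the guarantee. Only stored elements have nonzero estimates.

(3) Take $s$ as in Theorem 3. Choose a record with probability proportional to $w\Delta(c)$, and return its element. In the ideal run $Z>0$, because the newest record is never deleted. Let $Z_x\ge0$ be the part of $Z$ that comes from records of $x$. Claim 6 gives $\mathbb E[Z_x]=g(f_x)$, so
$$\sum_x\left|\mathbb E\Big[\frac{Z_x}Z\Big]-\frac{g(f_x)}{F_p}\right|
\le\mathbb E\Big[\sum_xZ_x\Big|\frac1Z-\frac1{F_p}\Big|\Big]
=\mathbb E\Big|1-\frac Z{F_p}\Big|\le\frac{\varepsilon}{\sqrt8}.$$
The event $\mathsf{Fail}$ adds at most $2^{-s}\le\varepsilon/2$ to the distance.

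Finally, older records never influence newer ones. In the ideal run, the records with $t\ge t_0$ therefore form an ideal run on $S_{t_0},\dots,S_m$. To query that suffix, ignore the other records. ∎

### 2.3 Optimality for Large Moments

The factor $\rho_p$ is necessary. This follows from the standard reduction from multiparty set disjointness [1], with each player's whole input presented as one set.

**Fact 9** (Chakrabarti, Khot and Sun [6]). Suppose $k\ge2$ players hold subsets of $[U]$. The subsets are promised either to be pairwise disjoint, or to have one common element and be otherwise disjoint. Every randomized one-way protocol that distinguishes the two cases with error at most $1/3$ sends $\Omega(U/k)$ bits in total.

**Proposition 10.** *Fix $p>2$. Suppose a one-pass oracle algorithm returns a $(1/2,1/3)$-approximation of $F_p$ on every stream of at most $m$ subsets of $\Omega$ with frequencies at most $\tau$. Then it uses $\Omega(\rho_p)$ bits.*

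*Proof.* Let $k=\min\{\tau,\lfloor n^{1/p}\rfloor\}$ and $U=\lfloor k^p/4\rfloor\le n$. If $k=1$, then $\rho_p=O(1)$ and there is nothing to prove. Otherwise, each player in turn answers the oracle calls for their own set, skipping it if it is empty, and passes on the algorithm's memory.

In the disjoint case $F_p\le k^p/4$, and in the other case $F_p\ge k^p$. The estimate separates the two cases. By Fact 9, one of the $k-1$ messages has $\Omega(U/k^2)=\Omega(k^{p-2})=\Omega(\rho_p)$ bits. ∎

The proposition concerns algorithms that work for arbitrary sets through the oracles. An algorithm that reads the descriptions of sets from a particular family may do better.

## 3 Bibliographic Remarks

Alon, Matias and Szegedy [1] began the study of frequency moments in streams. They gave a hashing algorithm for $F_2$, and a sampling algorithm for $p\ge1$ with space $\tilde O(\varepsilon^{-2}n^{1-1/p})$. Counting the later appearances of a sample and using the increments $g(c)-g(c-1)$, as line 9 does, is their idea. For ordinary streams, Indyk [11] obtained polylogarithmic space for $0<p\le2$, and Indyk and Woodruff [12] obtained the exponent $1-2/p$ for $p>2$. Braverman and Ostrovsky [4] identified quadratic growth as the limit for general monotone statistics. These algorithms assign consistent random values to the elements of the universe. We claim no improvement over the best hashing-based space bounds for ordinary streams.

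Tirthapura and Woodruff [17] studied moments and heavy hitters of streams of boxes. As explained in [15], their update time is exponential in the dimension. Meel, Vinodchandran and Chakraborty [15] introduced Delphic sets and the method of deleting and resampling, which [7] distilled for distinct elements. Nandi et al. [16] improved the bounds for $F_0$, and Bhore, Bringmann, Chan and Wang [3] added suffix queries. For $F_0$ itself, the specialized algorithms are more efficient than ours by logarithmic factors.

The closest result is that of Bal et al. [2]. They treat fractional moments and other Bernstein statistics by numerically integrating distinct-element estimates, and they adapt the sampler of [1] for $p>1$. Their introduction also mentions a bound of $n^{1-2/p}$ for $p>2$ by adaptation of [1], although the exponent proved in [1] is $1-1/p$. They show that ruling out polylogarithmic algorithms for unrestricted frequencies would imply a separation of complexity classes. Theorem 3 shows that such algorithms exist for all $p\le2$.

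The closest techniques are sampling methods for heavy hitters in ordinary streams. These include the pick-and-drop sampling of Braverman and Ostrovsky [5], for $p\ge3$, and the algorithm of Jayaram, Woodruff and Zhou [13], which reaches $p\le2$ by comparing only counters of similar age. The latter builds on the sample-and-hold method of Estan and Varghese [9]. To pass from heavy hitters to moments, both [5] and [13] subsample the universe, a step that the Delphic oracles do not provide. Algorithm 1 estimates the moment directly.

Three ingredients of our algorithm have other precedents. Keeping the newest samples at each sampling rate goes back to the sliding-window waves of Gibbons and Tirthapura [10]. Weighting a sample by its inverse survival probability, conditioned on the samples ahead of it, is the principle of Cohen's HIP estimators [8]. Karayel et al. [14] gave an unbiased variant of [7]. What we add is the rule that forms buckets from both counter and weight, together with its analysis in Claims 6 and 7.
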